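\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,booktabs,geometry,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Anomaly-Free Non-Commutative Phase Spaces for the Open Fermionic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the c-number deformations of the commutators of the open fermionic string that leave its constraints first class. No ansatz and no expansion in the deformation is used. For $D\ge3$ the only possibility, up to a local rescaling of the fields, is a Lorentz connection $F(\sigma)$ on the doubled string. Every smooth connection gives the exact super-Virasoro algebra in both sectors. For non-commuting coordinates and momenta this yields a necessary and sufficient condition, which corrects a relation proposed earlier. On a non-degenerate phase space, Lorentz symmetry can be restored if and only if the holonomy of $F$ is trivial. This gives an infinite-dimensional family of strings with $[X,X]\neq0$ and $[P,P]\ne0$ that have exact Poincar\'e symmetry and the standard GSO spectrum.
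\end{abstract}

\maketitle

\section{Introduction}

The endpoints of an open string in a constant $B$-field do not commute \cite{CH,SW}. This result has been extended to charged strings \cite{Chu} and, recently, to tensionless strings \cite{DDM}. In these works the commutators are derived from an action.

A second approach deforms the equal-time commutators directly, along the whole string. It was developed for free fields in \cite{CCGM,BQMT}. Mousavi \cite{Mou} applied it to the bosonic string, with $[X,X]=i\theta(\sigma-\sigma')$ and $[P,P]=i\gamma(\sigma-\sigma')$, and found an operator-valued anomaly in the Virasoro algebra. Abdelmoumene and Belaloui \cite{AB} treated the fermionic string. They proposed that the relation
\begin{equation}\label{AB}
\gamma_n^{\mu\nu}=-\frac{n^2}{(2\pi\alpha')^2}\,\theta_n^{\mu\nu},\qquad n\ne0,
\end{equation}
between the Fourier coefficients removes the super-Virasoro anomalies and restores the spectrum. Their conclusions are limited to first order in the deformation, and their Lorentz algebra remains anomalous.

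Two questions are left open by these works. Which deformations are consistent? Is any of them compatible with Lorentz symmetry? We answer both exactly. We start from arbitrary c-number commutators of the bosonic and fermionic modes, and find that consistency forces the deformation to be a connection $F(\sigma)$, up to a rescaling. For non-commuting coordinates and momenta the condition is
\begin{equation}\label{intro}
\partial_\sigma\partial_{\sigma'}\theta^{\mu\nu}(\sigma,\sigma')=(2\pi\alpha')^2\gamma^{\mu\nu}(\sigma,\sigma'),\qquad
\gamma^{\mu\nu}(\sigma,\sigma')\propto F^{\mu\nu}(\sigma)\,\delta(\sigma-\sigma').
\end{equation}
Its sign is opposite to that of \eqref{AB}, because the oscillator algebra of \cite{Mou,AB} omits the commutators $[\alpha_n^\mu,\alpha_n^\nu]$. The holonomy of $F$ then controls both the Lorentz symmetry and the spectrum.

Constant $F$ gives the known oscillator algebra of a charged string in a uniform electromagnetic field \cite{ACNY,BP,PRS}. We claim no novelty for that algebra or its spectrum. What is new is the converse: every consistent deformation reduces to it by a local change of frame. The condition \eqref{intro}, the criterion for Lorentz symmetry and the Poincar\'e-invariant examples follow from this classification.

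In section 2 we derive the oscillator algebra. In section 3 we classify the consistent deformations and obtain their super-Virasoro algebra. In section 4 we translate the result into conditions on $\theta$ and $\gamma$. Section 5 treats the Lorentz algebra, and section 6 the mass spectrum and the GSO projection. Section 7 collects the results.

\section{Non-commutative phase space and oscillator algebra}

We set $2\alpha'=1$ and $\eta=\mathrm{diag}(-,+,\dots,+)$, and assume $D\ge3$. Matrix products and transposes are taken with $\eta$. The model of \cite{Mou,AB}, with general kernels on $[0,\pi]^2$, is
\begin{equation}\label{XP}
\begin{gathered}
{}[X^\mu(\sigma),P^\nu(\sigma')]=i\eta^{\mu\nu}\delta(\sigma-\sigma'),\\
[X^\mu(\sigma),X^\nu(\sigma')]=i\theta^{\mu\nu}(\sigma,\sigma'),\qquad
[P^\mu(\sigma),P^\nu(\sigma')]=i\gamma^{\mu\nu}(\sigma,\sigma').
\end{gathered}
\end{equation}
As in \cite{AB}, $\theta$ and $\gamma$ are real antisymmetric matrices and the fermions are canonical. We impose \eqref{XP} at $\tau=0$. The evolution generated by $L_0$ then preserves it, since the right-hand sides are c-numbers.

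Extend $X$ and $P$ to even $2\pi$-periodic functions, and write $\av f=\frac1{2\pi}\int_0^{2\pi}f\,d\sigma$. The phase space variables are $x=\av X$ and
\begin{equation}
A(\sigma)=\pi P+X'=\sum_{n\in\mathbb Z}\alpha_ne^{-in\sigma},\qquad
\psi(\sigma)=\sum_{r\in\mathbb Z+\nu}b_re^{-ir\sigma}.
\end{equation}
Here $\nu=\frac12$ in the Neveu-Schwarz (NS) sector and $\nu=0$ in the Ramond (R) sector. An integration by parts gives
\[
\alpha_m=\int_0^\pi\cos m\sigma\,\Big(P-\frac{im}\pi X\Big)d\sigma .
\]
Inserting this in \eqref{XP}, we find
\begin{equation}\label{osc}
[\alpha_m^\mu,\alpha_n^\nu]=m\eta^{\mu\nu}\delta_{m+n,0}+iC^{\mu\nu}_{mn},\qquad
C_{mn}=\gamma_{mn}-\frac{mn}{\pi^2}\theta_{mn},
\end{equation}
where $\theta_{mn}=\int_0^\pi\!\int_0^\pi\theta\cos m\sigma\cos n\sigma'\,d\sigma\,d\sigma'$, and likewise for $\gamma_{mn}$.

The ansatz $\theta=\sum_n\theta_ne^{in(\sigma-\sigma')}$ of \cite{Mou,AB} can be read in two ways. In the \emph{literal} reading it is restricted to the square $[0,\pi]^2$. In the \emph{diagonal} reading it is first averaged over $\sigma'\to-\sigma'$, as the Neumann conditions suggest. This gives $\theta=\theta_0+2\sum_{n>0}\theta_n\cos n\sigma\cos n\sigma'$, and similarly for $\gamma$. Equation \eqref{osc} then becomes
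\begin{equation}\label{diag}
C_{mn}=\tfrac12(\pi^2\gamma_n+n^2\theta_n)\,\delta_{m+n,0}+\tfrac12(\pi^2\gamma_n-n^2\theta_n)\,\delta_{m,n}.
\end{equation}
Up to normalization, \cite{Mou,AB} keep only the first term. The second cannot be dropped. Without it, \eqref{AB} would make all non-zero modes canonical, so that $[X',X']=0$, which contradicts \eqref{XP} whenever some $\theta_n$ with $n\neq0$ is non-zero.

We now pass to the general deformation. For vector-valued trigonometric polynomials $u,v$, with half-integer frequencies for NS fermions, put $A[u]=\av{u\cdot A}$ and $\psi[u]=\av{u\cdot\psi}$. We postulate
\begin{equation}\label{KS}
\big[A[u],A[v]\big]=iK(u,v),\qquad \big\{\psi[u],\psi[v]\big\}=S(u,v),
\end{equation}
with bosons commuting with fermions. Here $K$ is any real antisymmetric bilinear form and $S$ is any real symmetric one. No locality or growth condition is imposed. The ordinary string has $K=\av{u\cdot v'}$ and $S=\av{u\cdot v}$.

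\section{Modified Super-Virasoro Algebra}\label{s3}

We keep the bosonic Virasoro generators and the supercurrent of the ordinary string,
\begin{equation}\label{gen}
L^\alpha[f]=\tfrac12\av{fA\cdot A},\qquad G[\xi]=\av{\xi\,\psi\cdot A}.
\end{equation}
We allow $L[f]=L^\alpha[f]+L^\psi[f]$ with any fermion bilinear $L^\psi$. The modes are $L_m=L[e^{im\sigma}]$ and $G_r=G[e^{ir\sigma}]$. Some restriction such as \eqref{gen} is needed for the problem to have content, since otherwise one could write the ordinary constraints in any set of Darboux variables.

Single contractions give, up to c-numbers that depend on the ordering,
\begin{equation}\label{contr}
\big[L^\alpha[f],L^\alpha[g]\big]=iK(fA,gA),\qquad
\big\{G[\xi],G[\zeta]\big\}=S(\xi A,\zeta A)+iK(\xi\psi,\zeta\psi).
\end{equation}
Call $A$ a \emph{null loop} if it is a real trigonometric polynomial with $A\cdot A=0$ and $A^0>0$. The classical constraints vanish when $\psi=0$ and $A$ is a null loop. Hence, if the algebra closes, even with field-dependent structure functions, then
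\begin{equation}\label{C}
K(fA,gA)=0,\qquad S(\xi A,\zeta A)=0
\end{equation}
for every null loop and all $f,g,\xi,\zeta$.

\medskip\noindent\textbf{Solution of the closure condition.}
Let $H$ be any bilinear form with $H(fA,gA)=0$ for all null loops and all trigonometric polynomials $f,g$. We show that
\begin{equation}\label{lemma}
H(u,v)=\av{h\,u\cdot v'+\rho\,u\cdot v+u\cdot Fv},
\end{equation}
where $h$, $\rho$ and $F^{\mu\nu}=-F^{\nu\mu}$ are formal Fourier series.

For constant vectors $a,b$, the map $f\otimes g\mapsto H(fa,gb)$ is a formal Fourier series $H_{ab}(\sigma,\sigma')$. It can be multiplied by trigonometric polynomials in $\sigma$ and $\sigma'$. Take an orthonormal frame $e_0,\dots,e_{D-1}$ and spatial indices $i\ne j$, which is possible since $D\ge3$. Put
\[
k=e_0\pm e_i,\qquad l=\tfrac12(e_0\mp e_i),\qquad e=e_j,
\]
so that $k\cdot l=-1$. For real $t$ and any real trigonometric polynomial $\phi$,
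\[
A=k+t\phi\,e+\tfrac12t^2\phi^2\,l
\]
is a null loop. Write $\phi_1=\phi(\sigma)$ and $\phi_2=\phi(\sigma')$. The coefficients of $1$, $t$ and $t^2$ in $H(fA,gA)=0$ are
\begin{equation}\label{three}
H_{kk}=0,\qquad \phi_1H_{ek}+\phi_2H_{ke}=0,\qquad
\phi_1\phi_2H_{ee}+\tfrac12\phi_1^2H_{lk}+\tfrac12\phi_2^2H_{kl}=0 .
\end{equation}

The first equation holds in every frame, and a quadratic form that vanishes on the light cone is a multiple of $\eta$. So $H_{ab}=(a\cdot b)\Sigma+B_{ab}$ with $B_{ab}=-B_{ba}$. The second equation becomes $(\phi_1-\phi_2)B_{ek}=0$. The bivectors $e_j\wedge(e_0\pm e_i)$ span all bivectors, so this holds for every component of $B$. Then $B$ drops out of the third equation, and we are left with
\begin{equation}
(\phi_1-\phi_2)B=0,\qquad(\phi_1-\phi_2)^2\,\Sigma=0 .
\end{equation}

By polarization these equations hold for complex $\phi$. Take $\phi=e^{i\sigma}$, and denote the values on $e^{im\sigma}\otimes e^{in\sigma'}$ by the subscripts $m,n$. Then
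\[
B_{m+1,n}=B_{m,n+1},\qquad \Sigma_{m+2,n}-2\Sigma_{m+1,n+1}+\Sigma_{m,n+2}=0 .
\]
On each line $m+n=\mathrm{const}$, therefore, $B$ is constant and $\Sigma$ is affine in $n$:
\[
B_{m,n}=F_{m+n},\qquad \Sigma_{m,n}=in\,h_{m+n}+\rho_{m+n}.
\]
This is \eqref{lemma}, with $F=\sum_kF_ke^{-ik\sigma}$ and similarly for $h$ and $\rho$. Conversely, \eqref{lemma} vanishes on $(fA,gA)$, because $A\cdot A=A\cdot A'=A\cdot FA=0$.

\medskip\noindent\textbf{The allowed commutators.}
The form \eqref{lemma} satisfies
\[
H(u,v)-H(v,u)=\av{h(u\cdot v'-u'\cdot v)+2u\cdot Fv},\qquad
H(u,v)+H(v,u)=\av{(2\rho-h')\,u\cdot v}.
\]
We apply the first identity to $K$ and the second to $S$. In the NS sector we use $H(u,v)=S(e^{i\sigma/2}u,e^{-i\sigma/2}v)$, and undoing the phases only shifts $\rho$. We obtain the following classification.

\emph{The closure condition \eqref{C} holds if and only if}
\begin{equation}\label{class}
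[\alpha_m^\mu,\alpha_n^\nu]=\frac{m-n}2\,h_{m+n}\,\eta^{\mu\nu}+iF^{\mu\nu}_{m+n},\qquad
\{b_r^\mu,b_s^\nu\}=\kappa_{r+s}\,\eta^{\mu\nu},
\end{equation}
\emph{for real formal Fourier series $h$, $\kappa$ and $F^{\mu\nu}=-F^{\nu\mu}$.}

For these commutators, the right-hand sides of \eqref{contr} are
\[
iL^\alpha[h(fg'-f'g)]\qquad\text{and}\qquad
\av{\xi\zeta\,(\kappa A\cdot A+ih\,\psi\cdot\psi'+i\psi\cdot F\psi)} .
\]
The standard structure constants therefore require $h=\kappa=1$, and they fix $L^\psi$:
\begin{equation}\label{L}
K(u,v)=\av{u\cdot\nabla v},\qquad
L[f]=\tfrac12\av{f(A\cdot A+i\psi\cdot\nabla\psi)},\qquad \nabla=\partial_\sigma+F(\sigma).
\end{equation}
In particular, if $L^\psi$ is also required to keep its ordinary form, then $F=0$.

Smooth positive $h$ and $\kappa$ give nothing new. The fields $A/\sqrt h$ and $\psi/\sqrt\kappa$ obey \eqref{class} with $(h,\kappa,F)$ replaced by $(1,1,F/h)$, and the densities in \eqref{gen} are only multiplied by positive functions. From now on $h=\kappa=1$.

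\medskip\noindent\textbf{The quantum algebra.}
Let $F$ be smooth. It is an $\mathfrak{so}(1,D-1)$ connection on the circle, and we bring it to constant form by the usual Floquet argument \cite{PS}. Define the parallel transport $U$ and the holonomy $W$ by
\begin{equation}\label{hol}
U'=-FU,\qquad U(0)=1,\qquad W=U(2\pi)\in SO_0(1,D-1).
\end{equation}
The exponential map of $SO_0(1,D-1)$ is surjective \cite{Nis}, so $W=e^{-2\pi E}$ for a constant antisymmetric $E$. Since $U(\sigma+2\pi)=U(\sigma)W$, the Lorentz matrix $V=Ue^{\sigma E}$ is periodic. It satisfies $\nabla V=V(\partial_\sigma+E)$. Hence the modes of
\begin{equation}\label{redef}
a=V^{-1}A,\qquad \lambda=V^{-1}\psi
\end{equation}
obey
\begin{equation}\label{aE}
[a_m^\mu,a_n^\nu]=(m\eta^{\mu\nu}+iE^{\mu\nu})\delta_{m+n,0},\qquad
\{\lambda_r^\mu,\lambda_s^\nu\}=\eta^{\mu\nu}\delta_{r+s,0}.
\end{equation}
We define the Fock space and the normal ordering by these modes. The generators \eqref{gen} and \eqref{L} become
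\begin{equation}\label{LG}
L_m=\tfrac12\sum_n:a_{m-n}\cdot a_n:+\tfrac12\sum_r:\lambda_{m-r}\cdot\big(r-\tfrac m2+iE\big)\lambda_r:\,,\qquad
G_r=\sum_n\lambda_{r-n}\cdot a_n .
\end{equation}
The calculation in Appendix \ref{appA} gives, in both sectors,
\begin{equation}\label{SV}
\begin{gathered}
{}[L_m,L_n]=(m-n)L_{m+n}+\tfrac D8(m^3-4\nu^2m)\delta_{m+n,0},\\
[L_m,G_r]=\big(\tfrac m2-r\big)G_{m+r},\qquad
\{G_r,G_s\}=2L_{r+s}+\tfrac D2(r^2-\nu^2)\delta_{r+s,0}.
\end{gathered}
\end{equation}
\emph{Thus every smooth $F$ gives the exact super-Virasoro algebra with $c=3D/2$.} The critical dimension is $D=10$ and the mass-shell condition is $L_0=\nu$.

\section{Conditions on the non-commutativity parameters}\label{s4}

We compare \eqref{osc} with \eqref{class}. The part symmetric in $\mu,\nu$ gives $h=1$, and the antisymmetric part gives $C_{mn}=F_{m+n}$. Since $C_{-m,-n}=C_{mn}$, the function $F$ is even. Adding and subtracting the equations for $(m,n)$ and $(m,-n)$, we get
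\[
\gamma_{mn}=\tfrac12(F_{m-n}+F_{m+n}),\qquad mn\,\theta_{mn}=\tfrac{\pi^2}2(F_{m-n}-F_{m+n}).
\]
These equations in turn imply $C_{mn}=F_{m+n}$. Their left-hand sides are the cosine moments of $\gamma$ and the sine moments of $\partial_\sigma\partial_{\sigma'}\theta$. \emph{The model \eqref{XP} therefore satisfies the closure condition if and only if}
\begin{equation}\label{cond}
\gamma(\sigma,\sigma')=\frac1\pi F(\sigma)\,\delta(\sigma-\sigma'),\qquad
\partial_\sigma\partial_{\sigma'}\theta=\pi^2\gamma .
\end{equation}
This is \eqref{intro}. For smooth $F$ the algebra \eqref{SV} holds, and the general solution for $\theta$ is
\begin{equation}\label{theta}
\theta(\sigma,\sigma')=\pi\int_0^{\min(\sigma,\sigma')}F(s)\,ds+w(\sigma)+w(\sigma'),
\end{equation}
with $w$ an arbitrary antisymmetric matrix function.

In the diagonal reading, $C_{mn}=F_{m+n}$ requires $C_{nn}=C_{2n,0}=0$ for $n\neq0$, and $C_{n,-n}=C_{00}$. By \eqref{diag} the consistent models are exactly
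\begin{equation}\label{soldiag}
\gamma_n=\gamma_0,\qquad n^2\theta_n=+\pi^2\gamma_n\qquad(n\ne0),
\end{equation}
with $\theta_0$ and $\gamma_0$ free.

In the literal reading, translation invariance makes $F$ constant in \eqref{cond}. The kernel $\theta$ is an even function of $\sigma-\sigma'$ with $-\theta''=\pi F\delta$. The consistent models are exactly
\begin{equation}\label{sollit}
\gamma=\frac1\pi F\,\delta(\sigma-\sigma'),\qquad \theta=\vartheta-\frac\pi2F\,|\sigma-\sigma'|,
\end{equation}
with constant $F$ and $\vartheta$. Their first Fourier coefficients are $\gamma_1=F/2\pi^2$ and $\theta_1=F$.

In both readings, \eqref{AB} is compatible with closure only when $\gamma=0$ and $\theta$ is constant. One may instead take the oscillator algebra of \cite{AB} as the definition of the model. Then \eqref{class} requires $\pi^2\gamma_n+n^2\theta_n$ to be independent of $n$, including $n=0$. So \eqref{AB} must be supplemented by $\gamma_0=0$, and it then describes the case $F=0$.

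One can also allow local counterterms in the constraints, that is, differential polynomials in $A$ and $\psi$. Appendix \ref{appB} shows that, order by order, they can repair only kernels $K,S$ supported on $\sigma=\sigma'$. It also shows that they do repair every deformation by differential operators, which again reduces to \eqref{L}. In the diagonal reading the condition becomes $n^2\theta_n=+\pi^2\gamma_n$ for $n\ne0$, with $\gamma_n$ polynomial in $n$ at each order. Such counterterms therefore do not change the sign in \eqref{soldiag}.

\section{Restored Lorentz Algebra}\label{s5}

Consider a model \eqref{cond}, \eqref{theta} with $F$ smooth on the circle and $w$ smooth on $[0,\pi]$. We call it \emph{non-degenerate} if no non-zero linear combination of $x$ and the $A[u]$ commutes with all of them.

We say that \emph{Lorentz symmetry is restored} if $\mathfrak{so}(1,D-1)$ acts by continuous linear transformations of $x$ and the smooth loops $A$, with two properties. The action preserves the commutators and the surface $A\cdot A=0$, and its effect on $A$ is not purely a gauge transformation. This definition allows the quadratic generators $M^{\mu\nu}$ to be modified, even non-locally.

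\emph{A non-degenerate model has restored Lorentz symmetry if and only if $W=1$. In that case the whole Poincar\'e algebra is realized without anomaly and commutes with $L_m$ and $G_r$.}

\medskip\noindent\textbf{Necessity.}
Write a symmetry as $\delta A=\Xi A+B(\sigma)x$. Tangency to the constraint surface means that $A\cdot(\Xi A+Bx)=0$ at each $\sigma$, for all $x$ and all null loops. Hence $B=0$ and $A\cdot\Xi A=0$.

Replace $A$ by $(1+tg)A$ and take the term linear in $t$. This gives $A\cdot\Xi(gA)=0$. So \eqref{lemma} applies to $H(u,v)=\av{u\cdot\Xi v}$, and we can write
\[
\Xi A=\nabla(cA)+(\rho+\Lambda)A,\qquad \Lambda^T=-\Lambda .
\]
The coefficients are smooth, as one sees by applying $\Xi$ to $e_\mu$ and $e^{i\sigma}e_\mu$. The first term is the gauge transformation generated by $L[c]$, and it preserves $K$. The remainder preserves $K$ if and only if
\[
0=(\rho+\Lambda)\nabla+\nabla(\rho-\Lambda)=2\rho\nabla+\rho'-\big(\Lambda'+[F,\Lambda]\big).
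\]
Thus $\rho=0$ and $\Lambda=U\omega U^{-1}$ with $\omega$ constant. Periodicity of $\Lambda$ means $[W,\omega]=0$.

These transformations commute with the gauge transformations. So a restored Lorentz symmetry defines a non-zero homomorphism from $\mathfrak{so}(1,D-1)$ to the centralizer of $W$ in $\mathfrak{so}(1,D-1)$. The real Lorentz algebra is simple, so this centralizer is the whole algebra. Schur's lemma gives $W=\pm1$, and $W$ is orthochronous. Hence $W=1$.

\medskip\noindent\textbf{Sufficiency.}
Let $W=1$. We take $E=0$ and $V=U$, so that $a_n$ and $\lambda_r$ are canonical. It remains to construct a coordinate conjugate to $a_0$. From \eqref{XP},
\begin{equation}
[x^\mu,A^\nu(\sigma)]=i\beta^{\mu\nu}(\sigma),\qquad \beta=1+\bar\theta',\qquad
\bar\theta(\sigma)=\frac1\pi\int_0^\pi\theta(\sigma',\sigma)\,d\sigma',
\end{equation}
with $\bar\theta$ extended evenly. Therefore $[x,a[u]]=i\av{\beta Uu}$. Put
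\begin{equation}\label{N}
N=\av{\beta U}.
\end{equation}
If $Ne=0$ for a vector $e$, then $e\cdot a_0$ commutes with $x$ and with $A$. So non-degeneracy implies that $N$ is invertible.

Let $Z(\sigma)$ be the periodic matrix function of mean zero with $Z'=\beta U-N$. Then
\[
\big[\av{Za},a[u]\big]=i\av{Zu'}=-i\av{\beta Uu}+iN\av u .
\]
It follows that $y=N^{-1}(x+\av{Za})$ satisfies $[y^\mu,a_n^\nu]=i\eta^{\mu\nu}\delta_{n,0}$. The commutator $[y^\mu,y^\nu]=i\Theta^{\mu\nu}$ is a finite constant, since $Z$ is continuous and piecewise smooth. We remove it by the shift familiar from non-commutative quantum mechanics \cite{CST}:
\begin{equation}
\tilde x=y+\tfrac12\Theta\,a_0,\qquad\tilde p=a_0 .
\end{equation}
Indeed $[\tilde x^\mu,\tilde x^\nu]=i\Theta^{\mu\nu}+\frac i2\Theta^{\nu\mu}-\frac i2\Theta^{\mu\nu}=0$.

The map $(x,A,\psi)\mapsto(\tilde x,a,\lambda)$ is invertible and the new variables are canonical. In particular, for $W=1$ the invertibility of $N$ is equivalent to non-degeneracy. The constraints \eqref{LG} with $E=0$ are those of the ordinary string in the new variables. Define
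\begin{equation}\label{M}
M^{\mu\nu}=\tilde x^\mu\tilde p^\nu-\tilde x^\nu\tilde p^\mu
-i\sum_{n\ge1}\frac1n\big(a_{-n}^\mu a_n^\nu-a_{-n}^\nu a_n^\mu\big)
-\frac i2\sum_r\big(\lambda_{-r}^\mu\lambda_r^\nu-\lambda_{-r}^\nu\lambda_r^\mu\big).
\end{equation}
By the standard covariant quantization \cite{GSW}, $\tilde p^\mu$ and $M^{\mu\nu}$ commute with $L_m$ and $G_r$ and obey
\begin{equation}
\begin{gathered}
{}[\tilde p^\mu,\tilde p^\nu]=0,\qquad
[\tilde p^\mu,M^{\nu\rho}]=i\eta^{\mu\rho}\tilde p^\nu-i\eta^{\mu\nu}\tilde p^\rho,\\
[M^{\mu\nu},M^{\rho\lambda}]=i\big(\eta^{\mu\rho}M^{\nu\lambda}+\eta^{\nu\lambda}M^{\mu\rho}-\eta^{\nu\rho}M^{\mu\lambda}-\eta^{\mu\lambda}M^{\nu\rho}\big).
\end{gathered}
\end{equation}
This completes the proof.

\medskip\noindent\textbf{Examples.}
Take $w=0$ in \eqref{theta}. Then $\bar\theta'=(\pi-\sigma)F$ on $(0,2\pi)$. Hence $\beta U=((\sigma-\pi)U)'$ and $N=\frac12(1+W)$. So every smooth even $F$ with trivial holonomy gives a non-degenerate, Poincar\'e-invariant model.

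For instance, let $\Omega$ be any constant antisymmetric matrix and $\phi$ any smooth odd periodic function. The choice $F=\phi'\Omega$ has $U=e^{-\phi\Omega}$ and $W=1$, and gives
\begin{equation}\label{ex}
[X^\mu(\sigma),X^\nu(\sigma')]=i\pi\Omega^{\mu\nu}\phi\big(\min(\sigma,\sigma')\big),\qquad
[P^\mu(\sigma),P^\nu(\sigma')]=\frac i\pi\Omega^{\mu\nu}\phi'(\sigma)\,\delta(\sigma-\sigma').
\end{equation}
Here $\Omega$ may be arbitrarily small or large.

Next take the translation-invariant models \eqref{sollit}. Now $\bar\theta'=(\frac\pi2-\sigma)F$ on $(0,\pi)$ and $\bar\theta'=(\frac{3\pi}2-\sigma)F$ on $(\pi,2\pi)$. The same integration gives $N=\frac14(1+e^{-\pi F})^2$. When $W=1$ the matrix $e^{-\pi F}$ is an involution, so $N$ is invertible only if this matrix is the identity. These models are therefore non-degenerate and Poincar\'e invariant if and only if
\begin{equation}\label{quant}
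e^{\pi F}=1 .
\end{equation}
The solution $F=0$ shows that a constant $\theta$ never obstructs Lorentz symmetry. The other solutions are generators of rotations with even integer frequencies. They cannot be seen at any order of an expansion about $F=0$.

\section{Mass Spectrum and GSO Projection}\label{s6}

By \eqref{aE} and \eqref{LG}, the spectrum can be read off from that of the charged string. Let $D=10$, and suppose that $W$ fixes a timelike vector. This includes $W=1$. In a suitable frame $W$ rotates four transverse planes by angles $2\pi\epsilon_j$, with $0\le\epsilon_j\le\frac12$. We choose $E$ so that $iE$ vanishes in the two light-cone directions and has the eight transverse eigenvalues $e_I\in\{\pm\epsilon_j\}$. Since $n+e_I>0$ for $n\ge1$, the transverse modes form a unitary super-Virasoro module with $c=12$.

We use the no-ghost theorem in the following form \cite{Pol,AN}. For two flat light-cone directions coupled to such a module, the physical states modulo null states at $k^+\neq0$ are isomorphic to the on-shell states without light-cone excitations.

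In a plane with $\epsilon_j>0$ the zero modes $a_0$ form an oscillator, and $\frac12a_0^2$ has the Landau levels $\epsilon_j(n_j+\frac12)$. In the R sector $\frac i2\lambda_0\cdot E\lambda_0$ has the eigenvalues $s\cdot\epsilon$, with $s_j=\pm\frac12$. Let $M^2=-k^2$, where $k$ is the momentum along $\ker E$. The condition $L_0=\nu$ reads
\begin{equation}\label{mass}
\alpha'M^2=\sum_{j:\,\epsilon_j>0}\epsilon_j\big(n_j+\tfrac12\big)+\sum_{I,\,n>0}(n+e_I)N^a_{nI}+\sum_{I,\,r>0}(r+e_I)N^\lambda_{rI}+
\begin{cases}-\frac12&\text{NS},\\ s\cdot\epsilon&\text{R},\end{cases}
\end{equation}
where $N^a$ and $N^\lambda$ are occupation numbers. The variable $x$ does not enter the constraints and affects only an overall multiplicity. We define the GSO projection by the fermion number of the modes $\lambda_r$. The first levels are listed in Table \ref{tab}.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.3}
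\begin{tabular}{cccc}
\toprule
\multicolumn{2}{c}{NS sector}&\multicolumn{2}{c}{R sector}\\
state&$\alpha'M^2-\frac12\sum_j\epsilon_j$&state&$\alpha'M^2-\frac12\sum_j\epsilon_j$\\
\midrule
$\lambda^I_{-1/2}|0\rangle$&$e_I$&$|s\rangle$&$s\cdot\epsilon$\\
\midrule
$\lambda^I_{-3/2}|0\rangle$&$1+e_I$&$a^I_{-1}|s\rangle$&$1+e_I+s\cdot\epsilon$\\
$a^I_{-1}\lambda^J_{-1/2}|0\rangle$&$1+e_I+e_J$&$\lambda^I_{-1}|c\rangle$&$1+e_I+c\cdot\epsilon$\\
$\lambda^I_{-1/2}\lambda^J_{-1/2}\lambda^K_{-1/2}|0\rangle$&$1+e_I+e_J+e_K$&&\\
\bottomrule
\end{tabular}
\medskip
\caption{The first GSO levels in the lowest Landau level. The weights $s$ and $c$ belong to the two chiral spinors of $SO(8)$.}\label{tab}
\end{table}

If $W=1$, then \eqref{mass} is the ordinary mass formula at every level. If $W\neq1$, there are Landau levels with non-integer spacing $\epsilon_j$. \emph{Among these models, the standard spectrum is thus obtained exactly when $W=1$.}

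Bose-Fermi degeneracy survives more generally. Let $\pm c_1,\dots,\pm c_4$ be the weights $c$, and put $z_j=c_j\cdot\epsilon$. Let $Z=\mathrm{Tr}\,q^{\alpha'M^2}$ in each projected sector, and let $Z_a$ be the common factor from the modes $a_n$. Riemann's theta identity, as used for branes at angles \cite{BDL,Pol}, gives
\begin{equation}
Z_{NS}-Z_R=\pm Z_a\prod_{j=1}^4\Big[\big(q^{z_j/2}-q^{-z_j/2}\big)\prod_{n\ge1}(1-q^{n+z_j})(1-q^{n-z_j})\Big].
\end{equation}
The two sectors have equal spectra if and only if some $z_j$ is an integer.

\section{Summary and Results}

We have solved the closure condition for arbitrary c-number commutators of the open fermionic string. The solutions are \eqref{class}. When $F$ is smooth and $h,\kappa$ are smooth and positive, they give the exact quantum algebra \eqref{SV}. For non-commuting coordinates and momenta the condition is \eqref{cond}, which replaces \eqref{AB}. It confirms the idea of \cite{AB} that the two deformations must be correlated, and it determines the correlation completely.

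Lorentz symmetry and the standard spectrum are governed by the same condition, $W=1$. The family \eqref{ex} meets it, and so do the values \eqref{quant} within the original ansatz of \cite{AB}. In these models the super-Virasoro algebra, the Poincar\'e algebra and the GSO spectrum hold together, with no approximation.

The classification is also a rigidity statement. The Poincar\'e-invariant models are the ordinary string in the variables $(\tilde x,a,\lambda)$. It is these variables that transform as vectors and evolve freely. The original field obeys $\partial_\tau A=\nabla A$, so $P$ differs in general from $\dot X/\pi$. We have not studied interactions or field-dependent commutators. We have also not analysed the spectrum when $W$ contains a boost or a null rotation, which corresponds to an electric \cite{BP} or a null background field.

\appendix

\section{Calculation of the super-Virasoro algebra}\label{appA}

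In \eqref{LG}, products of $a_0$ are symmetrized and products of $\lambda_0$ are antisymmetrized. Every Fock state is annihilated by the modes of large positive index, so the sums below are finite on each state. From \eqref{aE} and $E^T=-E$,
\begin{equation}
\begin{aligned}
{}[L_m,a_n]&=-(n+iE)a_{m+n},&\qquad [L_m,\lambda_r]&=-\big(r+\tfrac m2+iE\big)\lambda_{m+r},\\
[G_r,a_n]&=-(n+iE)\lambda_{r+n},&\{G_r,\lambda_s\}&=a_{r+s}.
\end{aligned}
\end{equation}
The first line gives, after a shift of the summation index,
\[
[L_m,G_r]=\sum_n\lambda_{m+r-n}\cdot\Big[-\big(r-n+\tfrac m2-iE\big)-(n-m+iE)\Big]a_n=\big(\tfrac m2-r\big)G_{m+r}.
\]
The second line gives
\[
\{G_r,G_s\}=\sum_n\Big[a_{r+s-n}\cdot a_n+\lambda_{s-n}\cdot(n+iE)\lambda_{r+n}\Big].
\]
Since $\sum_q:\lambda_{m-q}\cdot\lambda_q:\;=0$, the normal-ordered part of this sum is $2L_{r+s}$.

Ordering constants arise only for $s=-r$, and we may take $r\ge0$. They do not depend on $E$, because $\mathrm{tr}\,E=0$. The $n$th bosonic term contributes $-Dn$ for $n<0$. The $n$th fermionic term contributes $Dn$ for $n<-r$ and $Dn/2$ for $n=-r$. The contributions with $n<-r$ cancel term by term. What remains is
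\[
d_r=D\sum_{n=1}^{r-1/2}n\quad\text{(NS)},\qquad d_r=D\sum_{n=1}^{r-1}n+\frac{Dr}2\quad\text{(R)} .
\]
In both cases $d_r=\frac D2(r^2-\nu^2)$.

Finally, write $2L_n=\{G_r,G_{n-r}\}-d_r\delta_{n,0}$. The Jacobi identity gives
\begin{align*}
2[L_m,L_n]&=\big(\tfrac m2-r\big)\{G_{m+r},G_{n-r}\}+\big(\tfrac m2-n+r\big)\{G_r,G_{m+n-r}\}\\
&=2(m-n)L_{m+n}+\Big[\big(\tfrac m2-r\big)d_{m+r}+\big(\tfrac{3m}2+r\big)d_r\Big]\delta_{m+n,0}.
\end{align*}
The last bracket equals $\frac D4(m^3-4\nu^2m)$. This proves \eqref{SV}.

\section{Local counterterms}\label{appB}

This appendix concerns Poisson brackets and formal power series in a parameter $t$. Let $K=\sum_jt^jK_j$ and $S=\sum_jt^jS_j$ have distribution kernels, with $K_0$ and $S_0$ canonical. At each order $j\geq1$ we allow the densities of $L$ and $G$ to be corrected by even and odd differential polynomials in $A$ and $\psi$, with smooth coefficients. The constraints are first class if their brackets vanish on every formal solution.

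\medskip\noindent\textbf{Locality is necessary.}
Let $A$ be a smooth loop with $A\cdot A=0$ and $A^0>0$. Since $A\cdot e_0\ne0$, the corrected constraints can be solved order by order with $\psi=0$ and $A_t=A+(tc_1+t^2c_2+\cdots)e_0$.

Take $f$ and $g$ with disjoint supports. At this solution the gradients of $L[f]$ and $L[g]$ are $u=fA+O(t)$ and $v=gA+O(t)$, and their supports are disjoint. Closure requires $K(u,v)=0$. If $K_0,\dots,K_{j-1}$ are supported on $\sigma=\sigma'$, the coefficient of $t^j$ in this equation is $K_j(fA,gA)=0$.

The loop $A$ can be chosen equal to any two constant future null vectors on the two supports, and such vectors span $\mathbb R^D$. By induction, every $K_j$ is supported on $\sigma=\sigma'$. The same argument applies to $S_j$, since the gradient of $G[\xi]$ with respect to $\psi$ is $\xi A+O(t)$.

\medskip\noindent\textbf{Differential operators can be repaired.}
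Let all $K_j$ and $S_j$ be differential operators with smooth coefficients. Suppose that $K=\partial_\sigma+F+t^jR+O(t^{j+1})$, where $F=O(t)$ is an antisymmetric matrix function. Write $R=Q\partial_\sigma+R_0$, with $Q$ a differential operator and $R_0$ a matrix function. Since $R$ is skew-adjoint,
\[
R=\tfrac12\big(Q\partial_\sigma+\partial_\sigma Q^T\big)+\tfrac12\big(R_0-R_0^T\big),
\]
where $T$ denotes the formal adjoint. The local redefinition $A\to(1-\frac12t^jQ)A$ removes the first term, and the second is absorbed into $F$. By induction $K$ takes the form $\partial_\sigma+F$.

The redefinition $\psi\to S^{-1/2}\psi$ is local at each order and makes the fermions canonical. The constraints \eqref{gen} and \eqref{L}, written in the new variables, are then the required corrected constraints. Their closure is an identity polynomial in $F$ and its derivatives, so it holds for formal $F$ as well.

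\medskip\noindent\textbf{The diagonal reading.}
A distribution supported on $\sigma=\sigma'$ is annihilated by a power of $e^{i\sigma}-e^{i\sigma'}$. Its Fourier coefficients are therefore polynomial in $n$ on each line $m+n=\mathrm{const}$. In \eqref{diag}, each line with $m+n\ne0$ has at most one non-zero entry, so that entry vanishes. Hence $n^2\theta_n=\pi^2\gamma_n$ for $n\ne0$. The line $m+n=0$ then shows that $\gamma_n$ is polynomial in $n$. Conversely, these two conditions make each $K_j$ a differential operator with constant coefficients.

\end{document}
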